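\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Lie}{\mathcal{L}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\Proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\begin{document}
\title{Complete hyper-K\"ahler four-manifolds\\ with hidden symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dunajski and Mason described the local four-dimensional hyper-K\"ahler metrics with a Killing spinor of valence $(0,k)$, for every $k$. They conjectured that the ALE spaces are the only complete metrics with three such hidden symmetries. We prove this, and show that two suffice. More generally, we show that on a complete hyper-K\"ahler four-manifold which is not ALE, all Killing spinors are polynomials in a single one, of valence $2$ or $4$. In the first case the metric is of Gibbons--Hawking type. In the second the Hamiltonian flow of the generator has the same periods as on the ALF spaces of type $D_n$. It follows that the least valence of a non-parallel Killing spinor on a complete hyper-K\"ahler four-manifold is $1,2,4,6,8$ or $12$. Nothing is assumed about topology, curvature decay or volume growth.
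\end{abstract}

\section{Introduction}

Twistor methods produce hyper-K\"ahler metrics in abundance, but it is usually hard to see from the twistor data whether a metric is complete. The metrics with tri-holomorphic hidden symmetries are a case in point. Such a symmetry gives a Killing spinor of valence $(0,k)$, that is, a symmetric spinor with
\begin{equation}\label{KS}
\nabla_{A(A'}L_{B_1'\ldots B_k')}=0,
\end{equation}
or equivalently a section of $\OO(k)$ on the twistor space. The main theorem of Dunajski and Mason \cite[Theorem 4.4]{DM} describes these metrics by classes in $H^1(\OO(k),\OO(2-k))$, and is closely related to the generalised Legendre transform \cite{LR,IR}. That description is local, and allows any $k$. The same authors observed that the ALE spaces carry three Killing spinors, and conjectured at the end of \cite[\S5]{DM} that no other complete metric does.

In this paper we solve the global problem of finding which Killing spinors a complete metric can have. Two examples will guide us. The first is the Gibbons--Hawking metric \cite{GH}
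\begin{equation}\label{GH}
g=V\,\d{\bf x}^2+V^{-1}\theta^2,\qquad \d\theta=*\,\d V,\qquad
V=c+\frac12\sum_i\frac1{|{\bf x}-{\bf p}_i|}.
\end{equation}
Its moment map is a Killing spinor of valence $2$, whose Hamiltonian flow has constant period. The second is the ALF metric of type $D_n$ \cite{CH,CC}. It has a Killing spinor $z$ of valence $4$, and its holomorphic symplectic form is proportional to $\d(z^{-1/2}\log\xi)\wedge\d z$ for a locally defined function $\xi$. The period of the flow of $z$ is therefore proportional to $z^{-1/2}$. In both examples the inverse square of the period is again a Killing spinor.

We shall show that these are the only patterns available to a complete metric which is not ALE. The steps are:
\begin{itemize}
\item[{\bf (1)}] prove that Killing spinors have polynomial growth,
\item[{\bf (2)}] deduce that, if the metric is not ALE, their Hamiltonian flows are complete and have periodic orbits,
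\item[{\bf (3)}] construct a new Killing spinor from the periods, and compare it with one of least valence.
\end{itemize}

Steps {\bf (1)} and {\bf (2)} are taken in \S\ref{growth} and \S\ref{flows}, and step {\bf (3)} in \S\ref{main}. The outcome is Theorem \ref{maintheorem}: if a complete metric which is not ALE has a non-parallel Killing spinor, then its algebra of Killing spinors is $\C[\pi_0,\pi_1,T]$. Here $\pi_0,\pi_1$ are the parallel spinors, and either $T$ has valence $2$ and the metric is (\ref{GH}), or $T$ has valence $4$ and its flow has period $T^{-1/2}$. In \S\ref{ale} we deduce the conjecture, find all possible least valences, and list the metrics with finite second Betti number.

The closest earlier result concerns valence $2$. Complete metrics with a tri-Hamiltonian circle action were classified by Bielawski \cite{Bi} and, without restriction on the topology, by Swann \cite{Sw}. Chen and Chen \cite{CC} used the Hamiltonian flows of the two examples above in their classification of ALF spaces, where the asymptotic form of the metric is given. By the work of Sun and Zhang \cite{SZ} and Ozuch \cite{Oz}, the possible ends are now known whenever $b_2$ is finite. There are, however, complete metrics with infinite $b_2$ \cite{AKL,Go}, to which that theory does not apply. We use it only in Proposition \ref{finite}.

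The results that we quote from the literature are stated in the appendix, and are referred to as (A1)--(A6).

\section{Killing spinors and their growth}\label{growth}

Let $(\cM,g)$ be a complete connected hyper-K\"ahler four-manifold with K\"ahler forms $\omega_1,\omega_2,\omega_3$, and put $\Omega=\omega_2+i\omega_3$. We write $r$ for the distance from a base point, $B_r$ for the balls about that point, and $v(r)$ for the volume of $B_r$.

For $\pi=(\pi_0,\pi_1)\in\C^2\setminus0$ the form
\[
\Sigma=\pi_1^2\,\Omega+2\pi_0\pi_1\,\omega_1-\pi_0^2\,\overline\Omega
\]
is a holomorphic symplectic form for a parallel complex structure $I_\pi$. These complex structures make $\cF=\cM\times(\C^2\setminus0)$ into a complex manifold, whose quotient by rescalings of $\pi$ is the twistor space $\PT$ \cite{HKLR}. We call $\cM\times\{\pi\}$ a {\em fibre}, and from now on $\d$ is the differential along the fibres. A holomorphic function $Q$ on $\cF$ has a holomorphic Hamiltonian vector field $X_Q$, tangent to the fibres, defined by $X_Q\hook\Sigma=\d Q$.

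Contracting a solution of (\ref{KS}) with $k$ copies of $\pi$ gives a function $Q$ on $\cF$, which is a homogeneous polynomial of degree $k$ in $\pi$ and satisfies
\begin{equation}\label{hol}
\d Q\wedge\Sigma=0.
\end{equation}
We identify the spinor with $Q$, and call $k$ its valence. The Killing spinors of valence $k$ are then exactly the holomorphic functions on $\cF$ homogeneous of degree $k$, and they form the space $\cR_k=H^0(\PT,\OO(k))$. We have $\cR_0=\C$, and $\cR_k=0$ for $k<0$. The parallel spinors form the subalgebra $\cP=\C[\pi_0,\pi_1]$ of $\cR=\bigoplus_k\cR_k$.

Each $Q(\cdot,\pi)$ is holomorphic for a K\"ahler structure, so the coefficients of $Q$ are harmonic. In particular $\cR=\cP$ if $\cM$ is compact, and we assume from now on that it is not.

\begin{lemma}\label{division}
Let $k$ be the least valence of a non-parallel Killing spinor. If $Q\in\cR_k$ is constant on one fibre, then $Q$ is parallel.
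\end{lemma}

\Proof After subtracting an element of $\cP$ we may assume that $Q$ vanishes on that fibre. Then $Q=\ell Q_1$, where $\ell$ is a linear form in $\pi$. By (\ref{hol}) we have $Q_1\in\cR_{k-1}$, so $Q_1$ is parallel. \qed

Give the polynomials in $\pi$ the Hermitian product in which the monomials are orthogonal and $\|\pi_0^a\pi_1^b\|^2=a!\,b!$. Multiplication by $\pi_j$ is then adjoint to $\p/\p\pi_j$. The pointwise estimate in the next proof is a refined Kato inequality, of the kind studied in \cite{Br,CGH}.

\begin{prop}\label{kato}
Let $Q\in\cR_k$ with $k\geq1$. For every $\epsilon>0$ the function $(\epsilon+\|Q\|^2)^{-1/k}$ is superharmonic, and
\begin{equation}\label{three}
\sup_{B_R}\|Q\|\leq(R/s)^k\sup_{B_s}\|Q\|\qquad\mbox{for }\ 0<s\leq R.
\end{equation}
\end{prop}

\Proof Any unit vector $e_0$ can be completed to an orthonormal frame in which
\[
\Sigma=(\pi_1\alpha-i\pi_0\overline\beta)\wedge(\pi_1\beta+i\pi_0\overline\alpha),\qquad
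\alpha=e^0+ie^1,\quad\beta=e^2+ie^3.
\]
By (\ref{hol}),
\[
\d Q=K_0\,(\pi_1\alpha-i\pi_0\overline\beta)+K_1\,(\pi_1\beta+i\pi_0\overline\alpha).
\]
The $K_A$ are holomorphic in $\pi\neq0$ and homogeneous of degree $k-1$, so they are polynomials. Since $\|\pi_0K_A\|^2+\|\pi_1K_A\|^2=(k+1)\|K_A\|^2$, we have
\[
\|\d Q\|^2:=\sum_a\|\d Q(e_a)\|^2=2(k+1)\big(\|K_0\|^2+\|K_1\|^2\big).
\]
On polynomials of degree $k$ the map $q\mapsto(\p q/\p\pi_0,\p q/\p\pi_1)$ has norm $\sqrt k$, and so does its adjoint. Therefore
\[
\|\d Q(e_0)\|^2=\|\pi_1K_0+i\pi_0K_1\|^2\leq k\big(\|K_0\|^2+\|K_1\|^2\big)=\frac{k}{2(k+1)}\|\d Q\|^2.
\]
Put $h=\epsilon+\|Q\|^2$. Then $\Delta h=2\|\d Q\|^2$, and the last inequality gives $|\d h|^2\leq\frac k{k+1}h\,\Delta h$. This says that $w=h^{-1/k}$ is superharmonic.

By (A1), $r^{-2}$ is subharmonic away from the base point. The maximum principle on $B_{R'}\setminus B_s$ gives
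\[
w\geq s^2\,(r^{-2}-R'^{-2})\inf_{B_s}w .
\]
Letting $R'\to\infty$ and then $\epsilon\to0$ yields (\ref{three}). \qed

\section{Hamiltonian flows on spaces which are not ALE}\label{flows}

In this section $\cM$ is not ALE, so that $v(r)=o(r^4)$ by (A4). We fix one complex structure $I_\pi$ and a non-constant holomorphic function $f$ of polynomial growth. By (A2), $|\d f|$ also has polynomial growth. Let $X$ be the Hamiltonian vector field of $f$. Its length is a constant multiple of $|\d f|$. The letters $c$ and $C$ denote positive constants independent of the radii.

\begin{lemma}\label{liouville}
Let $S$ be the normalisation of an irreducible component of a level set $f^{-1}(y)$. If $\phi$ is a locally Lipschitz subharmonic function on $S$ with $\phi\leq N\log(2+r)$ for some $N>0$, then $\phi$ is constant.
\end{lemma}

\Proof We first estimate the area of the level set. Put $\psi=\log|f-y|$ and $m(r)=\sup_{B_r}\psi$. By the Poincar\'e--Lelong formula, $\Delta\psi$ dominates a constant multiple of the area measure of $f^{-1}(y)$. The function $m(8r)-\psi$ is non-negative and superharmonic on $B_{8r}$. Let $\eta$ be the cut-off function of (A3). Integration by parts and the weak Harnack inequality (A3) give
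\begin{align*}
\mathrm{Area}\big(f^{-1}(y)\cap B_r\big)&\leq C\int\eta\,\Delta\psi\leq\frac C{r^2}\int_{B_{2r}}\big(m(8r)-\psi\big)\\
&\leq C\,\frac{v(2r)}{r^2}\,\big(m(8r)-m(2r)\big).
\end{align*}
Divide by $r^2$ and sum over dyadic values of $r$. Since $v(2r)/r^4\to0$, and $m$ is non-decreasing with $m(r)=O(\log r)$, we obtain
\begin{equation}\label{area}
\int_{f^{-1}(y)\cap(B_R\setminus B_1)}r^{-2}=o(\log R).
\end{equation}

Let $\chi$ equal $1$ on $B_{\sqrt R}$, vanish outside $B_R$, and be an affine function of $\log r$ in between. Its pull-back to $S$ has compact support, and $\int_S|\nabla\chi|^2=o(1/\log R)$ by (\ref{area}). For large $R$ the function $w=2N\log R-\phi$ is at least $1$ on the support of $\chi$, and
\[
\int_S\frac{\chi^2}{w}\,\Delta\phi
=-\int_S\Big(\frac{2\chi\,\nabla\chi\cdot\nabla\phi}{w}+\frac{\chi^2|\nabla\phi|^2}{w^2}\Big)
\leq\int_S|\nabla\chi|^2 .
\]
On a fixed compact subset of $S$ we have $\chi=1$ and $w\leq3N\log R$ for large $R$. Letting $R\to\infty$ shows that the non-negative measure $\Delta\phi$ vanishes.

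The same argument shows that $\max(\phi,a)$ is harmonic for every constant $a$. If $\inf\phi<a<\sup\phi$, then this function is constant on an open set without being constant, which is impossible. \qed

\begin{prop}\label{complete}
The flow $\exp(uX)$ is defined for all $u\in\C$, and every holomorphic function $h$ of polynomial growth satisfies $\d f\wedge\d h=0$.
\end{prop}

\Proof Lemma \ref{liouville}, applied to $\log(1+|h|^2)$, shows that $|h|$ is constant on each component of each level set of $f$. Hence so is $h$, which proves the second claim.

For the first we use the classical argument of Hartogs. Let $\rho(x)\in(0,\infty]$ be the radius of the largest disc about $u=0$ on which $\exp(uX)x$ is defined. Then $\rho(x)\to\infty$ as $x$ approaches a zero of $X$. Since $|X|$ has polynomial growth, $\rho\geq c\,(2+r)^{-N}$ for some $N$.

Suppose that $\rho(x_0)<\infty$, and let $S$ be the normalisation of the component through $x_0$ of the level set of $f$. The zeros of $X$ on $S$ are isolated. On their complement $u$ is a local coordinate in which $\rho$ is $1$-Lipschitz. This complement is connected, so $\rho$ is finite on it.

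For a point $x$ in the complement, choose $u_*$ with $|u_*|=\rho(x)$ across which $\exp(uX)x$ does not extend. Then
\begin{equation}\label{hartogs}
\rho(\exp(uX)x)\leq|u-u_*|\qquad\mbox{for }\ |u|<\rho(x),
\end{equation}
with equality at $u=0$. Thus at each point $-\log\rho$ is touched from below by a harmonic function, and so it is subharmonic. The function $\phi=\max(-\log\rho,-\log\rho(x_0))$ is constant near the zeros of $X$, and therefore satisfies the hypotheses of Lemma \ref{liouville} on all of $S$. But $\phi$ is unbounded by (\ref{hartogs}), a contradiction. \qed

If $X(x)\neq0$, the {\em periods} at $x$ are the numbers $u$ with $\exp(uX)x=x$. They form a discrete subgroup of $\C$, which depends only on the orbit of $x$.

\begin{lemma}\label{volume}
Suppose that none of these groups has rank two. Then at least one of them is non-trivial. If, moreover, all non-zero periods have modulus at least $\tau_0>0$, then $\sup_{B_r}|\d f|=o(r)$.
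\end{lemma}

\Proof If there are no non-zero periods put $\tau_0=\infty$. We treat this case together with that of the second claim, by estimating $v(3r)$ from below. Put $\kappa(r)=r^{-1}\sup_{B_r}|\d f|$.

We first show that the compact set $E=f(\overline B_{2r})\subset\C$ has area
\begin{equation}\label{image}
|E|\geq c\,r^4\kappa(r)^2 .
\end{equation}
The method is that of Alexander \cite{Al}. Since $f$ is open, $|E|>0$. Take a bounded open set $U\supset E$ with $|U|\leq2|E|$, and put
\[
G(y)=\int_U\frac{\d A(y')}{y-y'} .
\]
Then $|G|\leq C|E|^{1/2}$, and on $U$ the derivative $\p G/\p\overline y$ is a non-zero universal constant. Hence $G\circ f$ is harmonic on $B_{2r}$, and $\overline\p(G\circ f)$ is that constant times $\d\overline f$. The gradient estimate (A2) gives $|\d f|\leq C|E|^{1/2}/r$ on $B_r$, which is (\ref{image}).

Next, if $x\in\overline B_{2r}$ and $|u|\leq\delta:=c/\kappa(3r)$, then $\exp(uX)x\in B_{3r}$. So for each regular value $y\in E$, the set $f^{-1}(y)\cap B_{3r}$ contains the image of a disc of radius $\delta$ in an orbit. This orbit is $\C$ or $\C/\tau\Z$ with $|\tau|\geq\tau_0$, so the image has area at least $\min(\delta^2,\tau_0\delta)$ in the metric $|\d u|^2$.

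Locally $\Sigma=\d u\wedge\d f$, and the volume form is a constant multiple of $\Sigma\wedge\overline\Sigma$. Therefore $v(3r)\geq c\,|E|\min(\delta^2,\tau_0\delta)$. Together with (\ref{image}) this gives
\begin{equation}\label{iterate}
\frac{\kappa(3r)}{\kappa(r)}\geq\min\Big(\frac1{\sqrt{\epsilon(r)}},\ \frac{\tau_0\,\kappa(r)}{\epsilon(r)}\Big),
\qquad\epsilon(r)=C\,\frac{v(3r)}{r^4}\longrightarrow0.
\end{equation}

If $\tau_0=\infty$, then $\kappa(3r)/\kappa(r)\to\infty$, which contradicts polynomial growth. Suppose instead that $\tau_0<\infty$ and that $\kappa(r)\geq\kappa_0>0$ for arbitrarily large $r$. Starting from a sufficiently large such $r$, (\ref{iterate}) shows inductively that $\kappa(3^jr)\geq\kappa_0$ for all $j$. It then shows that $\kappa(3^{j+1}r)/\kappa(3^jr)\to\infty$, which is the same contradiction. Hence $\kappa(r)\to0$. \qed

\section{Complete spaces with hidden symmetries}\label{main}

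We continue to assume that $\cM$ is not ALE. Let $T$ be a non-parallel Killing spinor of least valence $k$, let $X=X_T$, and let $W\subset\cF$ be the set where $\d T\neq0$. By Lemma \ref{division} and Proposition \ref{kato}, the restriction of $T$ to every fibre is non-constant and has polynomial growth. By Proposition \ref{complete}, $X$ generates a holomorphic action of $\C$ on $\cF$, and
\begin{equation}\label{commute}
\d Q\wedge\d T=0\qquad\mbox{for all }\ Q\in\cR.
\end{equation}

If $Q$ is a meromorphic function on $\cF$ with $\d Q\wedge\d T=0$, we define a meromorphic function $Q'$ by $\d Q=Q'\,\d T$. It is holomorphic on $W$ if $Q$ is, and it again satisfies $\d Q'\wedge\d T=0$.

\subsection{The Killing spinor defined by the periods}

Period functions are a standard tool in the study of holomorphic flows; see Suzuki \cite{Su}. Here they define a global function on the twistor space.

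\begin{prop}\label{period}
At each point of $W$ the group of periods is either trivial or of the form $\tau\Z$ with $\tau\neq0$. Put $\nu=0$ in the first case and $\nu=\tau^{-2}$ in the second. Then $\nu$ extends to an element of $\cR_{2k-4}$, which does not vanish identically on any fibre.
\end{prop}

\Proof We begin with two local observations.

(a) In coordinates about any point of $\cF$ we have
\[
\exp(uX)z-z=uX(z)+O\big(|u|^2|X(z)|\big),
\]
uniformly for small $u$. So the non-zero periods are bounded away from zero, locally uniformly on $\cF$.

(b) Let $\tau$ be a period at $z_0\in W$, and take coordinates $(u,T,\pi)$ near $z_0$ with $X=\p/\p u$. The map $\exp(\tau X)$ fixes $z_0$ and preserves $T$ and $\pi$. Near $z_0$ it therefore shifts $u$ by a holomorphic function $\sigma$ with $\sigma(z_0)=0$. Thus $\tau$ extends to the holomorphic family of periods $\tau(z)=\tau-\sigma(z)$.

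Suppose that there are two independent periods at $(x_0,\pi^0)\in W$. By (b) they extend to periods $\tau_1,\tau_2$ at $(x_0,\pi)$ for $\pi$ near $\pi^0$. The maps
\[
\R^2/\Z^2\longrightarrow\cM,\qquad(t_1,t_2)\longmapsto\exp\big((t_1\tau_1+t_2\tau_2)X\big)(x_0,\pi)
\]
are homotopic, and the one with parameter $\pi$ covers an $I_\pi$-holomorphic curve. Their common homology class thus pairs to zero with $\Sigma(\pi)$ for an open set of $\pi$, and hence with $\omega_1,\omega_2,\omega_3$. This is impossible, since a K\"ahler form has positive integral over a compact holomorphic curve. So $\nu$ is well defined on $W$.

Let $\tau\neq0$ generate the periods at $z_0$. By (a), $\tau(z)$ is a bounded integer multiple of a generator at $z$, for $z$ near $z_0$. If this integer were $\pm n$ with $n\geq2$ along a sequence tending to $z_0$, then $\tau/n$ would be a period at $z_0$. So $\tau(z)$ is a generator, and $\nu$ is holomorphic near $z_0$.

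Now let $\nu(z_0)=0$. If $z_j\to z_0$ with $|\nu(z_j)|$ bounded below, then by (a) a subsequence of the generators at $z_j$ converges to a non-zero period at $z_0$. This is impossible, so $\nu$ is continuous at $z_0$. By Rad\'o's theorem $\nu$ is holomorphic on $W$. By (a) it is locally bounded on $\cF$, and so it extends holomorphically across the analytic set $\cF\setminus W$.

The field $X$ is homogeneous of degree $k-2$ in $\pi$, so $\nu$ is homogeneous of degree $2k-4$. The last claim follows from Lemma \ref{volume}. \qed

We shall need the form of $T$ near a hypersurface $D\subset\cF\setminus W$. Since $T$ is non-constant on every fibre, $D$ meets the fibres in sets of dimension at most one. Near a general point of $D$ there are therefore coordinates $(s,w,\pi)$ with $D=\{s=0\}$. As $\d T=0$ on $D$, the restriction $T|_D$ is a function $t(\pi)$, and $T-t(\pi)$ vanishes along $D$ to some order $m\geq2$. Redefining first $s$ and then $w$, we obtain at a general point
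\[
T=t(\pi)+s^m,\qquad X=s^{m-1}\,\p/\p w .
\]
An orbit starting near the centre of this chart stays in it, and does not close up, for $|u|<c\,|s|^{1-m}$. Hence
\begin{equation}\label{order}
\nu=O(|s|^{2m-2}).
\end{equation}

\begin{lemma}\label{linear}
There are $a,b\in\cP$ with $\nu=aT+b$. Here $a$ is homogeneous of degree $k-4$, and $a=0$ if $k<4$.
\end{lemma}

\Proof The function $a=\nu'$ is meromorphic on $\cF$, holomorphic on $W$, and homogeneous of degree $k-4$. Near a general point of a hypersurface in $\cF\setminus W$ it equals $(\p\nu/\p s)/(ms^{m-1})$, which is $O(|s|^{m-2})$ by (\ref{order}). So $a$ has no poles, and $a\in\cR_{k-4}$. By minimality of $k$ it is parallel. It follows that $\d(\nu-aT)=0$. \qed

\subsection{The case of a constant period}

If $\nu$ is constant on a fibre, then the flow gives a circle action preserving one complex structure. We now show that this action preserves the metric too.

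\begin{prop}\label{circle}
If $\nu$ is constant on one fibre, then $k=2$, and a constant multiple of $T$ is a moment map for an effective tri-holomorphic circle action on $\cM$.
\end{prop}

\Proof By Proposition \ref{period} the constant is not zero. After rotating the K\"ahler forms and rescaling $T$, we may assume that $\nu=1$ on the fibre $\pi=(0,1)$. Write
\[
T=\pi_1^k\,(f+\lambda q+\ldots),\qquad\lambda=\pi_0/\pi_1,
\]
and work in the complex structure of this fibre. The real vector field $Y=X+\overline X$ satisfies $Y\hook\Omega=\d f$. It generates an effective holomorphic action of $\R/\Z$ which preserves $\Omega$. By Lemma \ref{volume}, $\sup_{B_r}|Y|=o(r)$. So for large $r$ the circles meeting $B_r$ lie in $B_{2r}$ and have length $o(r)$.

The coefficient of $\lambda$ in (\ref{hol}) is $\d q\wedge\Omega+2\,\d f\wedge\omega_1=0$. Contracting $\Omega\wedge\omega_1=0$ with $Y$ gives $\d f\wedge\omega_1=-(Y\hook\omega_1)\wedge\Omega$. Hence $\d q-2\,Y\hook\omega_1$ has type $(1,0)$, and so
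\begin{equation}\label{lie}
2\,Y\hook\omega_1=\overline\p q+\p\overline q,\qquad
\Lie_Y\omega_1=i\p\overline\p h,\qquad\mbox{where }\ h=\mathrm{Im}\,q .
\end{equation}
The function $h$ is harmonic and has polynomial growth. Let $\langle h\rangle$ be its average over the circle action, which also has polynomial growth. The action is holomorphic and $\Lie_Y\omega_1$ has average zero, so averaging (\ref{lie}) gives $\p\overline\p\langle h\rangle=0$.

Thus $h_0=h-\langle h\rangle$ is a real harmonic function of polynomial growth, and it has a zero on every circle. By (A2),
\[
\sup_{B_r}|h_0|\leq o(r)\sup_{B_{2r}}|\d h_0|\leq o(1)\sup_{B_{4r}}|h_0| .
\]
This is compatible with polynomial growth only if $h_0=0$. Now (\ref{lie}) gives $\Lie_Y\omega_1=0$, so $Y$ preserves all three K\"ahler forms and hence the metric.

It follows that $Y(T)\in\cR_k$. This spinor vanishes on the fibre $\pi=(0,1)$, so it is parallel by Lemma \ref{division}. Its average over the circle action is zero, and hence $Y(T)=0$.

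On each fibre, $\d T$ and $Y\hook\Sigma$ are therefore $(1,0)$-forms annihilating $Y$. Where $Y\neq0$ we can write
\[
\d T=F\;Y\hook\Sigma,
\]
with $F$ holomorphic and homogeneous of degree $k-2$. At a zero of $Y$ the derivative $\nabla Y$ is a non-zero element of $\mathfrak{sp}(1)$, so it is invertible and the zero is isolated. By Hartogs' theorem $F$ extends to an element of $\cR_{k-2}$, which is parallel by minimality of $k$. As $T$ is non-constant on every fibre, the polynomial $F$ has no zero in $\C^2\setminus0$. So $k=2$, $F$ is a non-zero constant, and $Y\hook\Sigma=\d(T/F)$. \qed

\subsection{The algebra of Killing spinors}

\begin{theo}\label{maintheorem}
Let $(\cM,g)$ be a complete connected hyper-K\"ahler four-manifold which is not ALE and admits a non-parallel Killing spinor. Let $T$ be such a spinor of least valence $k$. Then
\[
\bigoplus_lH^0(\PT,\OO(l))=\C[\pi_0,\pi_1,T],
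\]
the Hamiltonian vector field of $T$ is complete, and one of the following holds.
\begin{itemize}
\item[(i)] $k=2$, and $g$ is a Gibbons--Hawking metric (\ref{GH}) with $c>0$ or with infinitely many centres.
\item[(ii)] $k=4$, and $T$ can be chosen in exactly one way so that, wherever $\d T\neq0$, the group of periods is $T^{-1/2}\,\Z$ if $T\neq0$ and is trivial if $T=0$.
\end{itemize}
\end{theo}

\Proof Completeness of the flow has been proved. Write $\nu=aT+b$ as in Lemma \ref{linear}.

Suppose first that $a$ vanishes at some $\pi\neq0$. Then $\nu$ is constant on that fibre, and Proposition \ref{circle} and (A5) give (i). In this case $\cF\setminus W$ has codimension at least two. For $Q\in\cR_l$ we therefore have $Q'\in\cR_{l-2}$, by (\ref{commute}). By induction on $l$, $Q'\in\cP[T]$, and integrating with respect to $T$ gives $Q\in\cP[T]$.

Otherwise $k=4$ and $a$ is a non-zero constant. Replacing $T$ by $\alpha T+\beta$, with $\alpha\in\C^*$ and $\beta\in\cP$ of degree $4$, multiplies $\nu$ by $\alpha^2$. So there is exactly one such replacement, namely $(aT+b)/a^2$, after which $\nu=T$. We make it. It remains to prove that $\cR=\cP[T]$, which also completes the proof of uniqueness in (ii).

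Let $Q\in\cR_l$, and assume that all Killing spinors of lower valence lie in $\cP[T]$. Near a general point of a hypersurface in $\cF\setminus W$, (\ref{order}) and $\nu=T$ force $t(\pi)=0$ and $m=2$. Thus $T=s^2$, and $Q$ is a function of $(s,\pi)$ by (\ref{commute}). The identities
\[
2TQ''+Q'=\frac12\frac{\p^2Q}{\p s^2},\qquad
TQ'=\frac s2\,\frac{\p Q}{\p s},\qquad
T(Q')^2=\frac14\Big(\frac{\p Q}{\p s}\Big)^2
\]
show that their left-hand sides have no poles, and so are Killing spinors. The first has valence $l-4$, and hence lies in $\cP[T]$.

The operator $Q\mapsto2TQ''+Q'$ sends $T^j$ to $j(2j-1)T^{j-1}$, so it maps $\cP[T]$ onto itself. After subtracting an element of $\cP[T]$ from $Q$, we may assume that $2TQ''+Q'=0$. Then $\gamma=T(Q')^2$ satisfies $\gamma'=0$, so $\gamma\in\cP$, and
\[
(TQ')^2=\gamma T .
\]
Suppose that $\gamma\neq0$. Since $T$ does not vanish identically on any fibre, each linear factor of $\gamma$ has even multiplicity, so $\gamma=\gamma_1^2$ with $\gamma_1\in\cP$. The meromorphic function $TQ'/\gamma_1$ has square $T$. It is therefore a non-parallel Killing spinor of valence $2$, contrary to $k=4$. Hence $\gamma=0$, so $Q'=0$ and $Q$ is parallel. \qed

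\section{ALE and ALF spaces}\label{ale}

We now drop the assumption that $\cM$ is not ALE. The three hidden symmetries of \cite[\S5]{DM} are Killing spinors which map $\PT$ onto a hypersurface in $\OO(p_1)\oplus\OO(p_2)\oplus\OO(p_3)$. Two of them then satisfy $\d Q_1\wedge\d Q_2\not\equiv0$. The conjecture made there is thus contained in the following result, in which $\R^4$ counts as ALE.

\begin{theo}\label{conjecture}
For a complete connected hyper-K\"ahler four-manifold $\cM$ the following are equivalent:
\begin{itemize}
\item[1)] $\cM$ is ALE;
\item[2)] there are Killing spinors $Q_1,Q_2$ with $\d Q_1\wedge\d Q_2\not\equiv0$;
\item[3)] for some $I_\pi$ there are holomorphic functions $f,h$ of polynomial growth with $\d f\wedge\d h\not\equiv0$.
\end{itemize}
\end{theo}

\Proof By (A4), 1) implies 2). By Proposition \ref{kato}, 2) implies 3). By Proposition \ref{complete}, 3) implies 1). \qed

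\begin{theo}\label{valence}
If a complete connected hyper-K\"ahler four-manifold admits a non-parallel Killing spinor, then the least valence of such a spinor is $1,2,4,6,8$ or $12$. The values $1,6,8,12$ occur exactly for $\R^4$ and for the ALE spaces of types $E_6,E_7,E_8$ respectively.
\end{theo}

\Proof By Theorem \ref{maintheorem} we need only consider an ALE space, asymptotic to $\C^2/\Gamma$. Let $k_\Gamma$ be the least degree of a non-constant $\Gamma$-invariant polynomial. It is $1$ for the trivial group, $2$ for the other cyclic groups, and $4,6,8,12$ for the binary dihedral, tetrahedral, octahedral and icosahedral groups. By (A4) there is a non-parallel Killing spinor of valence $k_\Gamma$.

Conversely, let $Q\in\cR_k$ be non-parallel. We may assume that it vanishes at the base point. Consider $Q/\sup_{B_s}\|Q\|$ on $(\cM,s^{-2}g)$ as $s\to\infty$. By (\ref{three}) and (A2), these spinors are uniformly bounded and uniformly Lipschitz on each ball. A subsequence converges to a continuous spinor on $\C^2/\Gamma$ which satisfies (\ref{hol}) away from the vertex. The limit vanishes at the vertex, has supremum $1$ on the unit ball, and is $O(r^k)$. On a suitable fibre it is therefore a non-constant invariant holomorphic polynomial of degree at most $k$. Hence $k\geq k_\Gamma$. \qed

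When the topology is finite, the metrics themselves can be listed. We count $\R^3\times S^1$ as a multi-Taub-NUT space with no centres.

\begin{prop}\label{finite}
A complete connected hyper-K\"ahler four-manifold with $b_2<\infty$ admits a non-parallel Killing spinor if and only if it is ALE or ALF. Case (i) of Theorem \ref{maintheorem} then consists of the multi-Taub-NUT spaces, and case (ii) of the ALF spaces of type $D_n$, $n\geq0$.
\end{prop}

\Proof If $Q$ is not parallel then $\Delta\|Q\|^2\not\equiv0$, so Proposition \ref{kato} gives a non-constant positive superharmonic function. By (A2), $v(r)$ is not $O(r^2)$, and so $\cM$ is ALE or ALF by (A6). The converse follows from (A4) and (A6).

The metrics in case (i) with finite $b_2$ have finitely many centres and $c>0$, so they are the multi-Taub-NUT metrics. The remaining ALF spaces are those of type $D_n$, and they must belong to case (ii). \qed

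\noindent{\bf Remarks}
\begin{itemize}
\item The fibre coordinate of the affine line bundle in \cite[Theorem 4.4]{DM} is the flow parameter $u$. On a complete space which is not ALE, Theorem \ref{maintheorem} says that $u$ ranges over all of $\C$, and gives its periods.
\item The implication from 3) to 1) in Theorem \ref{conjecture} is a Ricci-flat counterpart of a theorem of Liu \cite{Liu}. For non-negative bisectional curvature, and a universal cover which does not split, he shows that one non-constant holomorphic function of polynomial growth forces maximal volume growth. The Taub-NUT metric shows that two are needed here.
\item In case (ii) with $b_2=\infty$ we have determined the algebra of Killing spinors and the periods, but we have not parametrised the metrics. Goto's spaces of type $D_\infty$ \cite{Go} and their Taub-NUT deformations are the natural candidates. Whether they exhaust this case is left open.
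\end{itemize}

\section*{Appendix}

In (A1)--(A3), $\cM$ is any complete non-compact Ricci-flat four-manifold, and $C$ is a universal constant.

\begin{itemize}
\item[(A1)] (Comparison theorems.) The ratio $v(r)/r^4$ is non-increasing, and $\Delta r\leq3/r$ in the barrier sense.

\item[(A2)] (Cheng--Yau \cite{CY}.) A harmonic function $h$ on $B_{2r}$ satisfies $\sup_{B_r}|\d h|\leq Cr^{-1}\sup_{B_{2r}}|h|$. If $v(r)=O(r^2)$, then every positive superharmonic function on $\cM$ is constant.

\item[(A3)] There is a smooth function $\eta:\cM\to[0,1]$, equal to $1$ on $B_r$ and supported in $B_{2r}$, with $|\Delta\eta|\leq Cr^{-2}$ \cite{CCo}. A non-negative superharmonic function $w$ on $B_{8r}$ satisfies the weak Harnack inequality $\int_{B_{2r}}w\leq C\,v(2r)\inf_{B_{2r}}w$ \cite{SC}.

\item[(A4)] A complete Ricci-flat four-manifold with $\lim v(r)/r^4>0$ is ALE \cite{CN,BKN}. A hyper-K\"ahler ALE space is asymptotic to $\C^2/\Gamma$ for a finite group $\Gamma\subset SU(2)$, and belongs to Kronheimer's family \cite{K1,K2}. If $\Gamma$ is trivial it is $\R^4$, and the linear twistor coordinates are two independent Killing spinors of valence $1$. Otherwise it has three Killing spinors whose valences are the degrees of the three basic $\Gamma$-invariant polynomials. They map the general fibre isomorphically onto a deformation of the surface $\C^2/\Gamma\subset\C^3$.

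\item[(A5)] (Bielawski \cite{Bi}, Swann \cite{Sw}.) A complete connected hyper-K\"ahler four-manifold with an effective tri-Hamiltonian circle action has the form (\ref{GH}). Here $c\geq0$, and the centres ${\bf p}_i\in\R^3$ are distinct and form a finite or countable set for which the sum converges. The metric is ALE if $c=0$ and the set is finite, and $b_2=\infty$ if the set is infinite.

\item[(A6)] A non-flat, complete, non-compact hyper-K\"ahler four-manifold with $b_2<\infty$ is ALE, ALF, ALG, ALG$^*$, ALH or ALH$^*$ \cite{Oz,SZ}. In the last four cases $v(r)=O(r^2)$. The same bound holds for the flat examples other than $\R^4$ and $\R^3\times S^1$. An ALF space is either multi-Taub-NUT \cite{Mi} or of type $D_n$. In the second case it is one of the metrics of \cite{CH}, which have a non-parallel Killing spinor of valence $4$ \cite{CC}.
\end{itemize}

\end{document}
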